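\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{{\mathbb{C}}P}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{t.}{Theorem}[section]
\newtheorem{l.}[t.]{Lemma}
\newtheorem{p.}[t.]{Proposition}
\newtheorem{c.}[t.]{Corollary}

\theoremstyle{definition}
\newtheorem{d.}[t.]{Definition}
\newtheorem{r.}[t.]{Remark}

\begin{document}

\title[Real ruled surfaces via necklace diagrams]{Classification of real ruled surfaces via necklace diagrams, and deformation finiteness of real K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a \emph{necklace diagram} to every real ruled surface, minimal or not, over a curve of positive genus. The diagram records the circle-valued Morse functions that the ruling induces on the real part. Apart from one case that is already understood, it is a complete invariant both up to real deformation and up to equivariant homeomorphism. Hence irrational ruled surfaces are quasi-simple, which answers a question recorded by Kharlamov and Kulikov. We also prove deformation finiteness for real K\"ahler surfaces of Kodaira dimension one, allowing isotrivial fibrations and multiple fibers. The two results close the remaining cases of the finiteness problem: every deformation class of compact K\"ahler surfaces contains only finitely many real deformation classes.
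\end{abstract}

\maketitle

\section{Introduction}

A \emph{real surface} is a compact connected complex surface $X$ with an antiholomorphic involution $c$. The fixed point set $X_{\R}$ is its \emph{real part}. A \emph{real deformation} is a proper holomorphic submersion onto a disc in $\C$ centered on the real axis, together with an antiholomorphic involution that covers the complex conjugation. Two real surfaces are \emph{deformation equivalent} if they are joined by a chain of real isomorphisms and real deformations, using the fibers over real points. Such surfaces are equivariantly diffeomorphic.

Two questions organize the classification of real surfaces inside a fixed complex deformation class. The first is \emph{finiteness}: is the number of real deformation classes finite? The second is \emph{quasi-simplicity}: does the diffeomorphism type of the involution determine the real deformation class?

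Both answers are positive for rational surfaces, by Degtyarev and Kharlamov \cite{DK}, and for minimal K\"ahler surfaces of Kodaira dimension $0$ (see \cite{Ni,DIK1,CF} and \cite[Section~1.1]{DIK2}). Surfaces of general type satisfy finiteness but need not be quasi-simple \cite{KK}. Ruled surfaces over a curve of positive genus were classified by Welschinger \cite{We} when they are minimal over $\C$. Quasi-simplicity of arbitrary irrational ruled surfaces is stated as an open question in \cite{KK}. Degtyarev, Itenberg and Kharlamov \cite{DIK2} list irrational ruled surfaces and elliptic surfaces as the cases in which finiteness remained unproved. They expected the ruled case to be accessible, and they proved finiteness for non-isotrivial elliptic surfaces without multiple fibers.

Our starting point is an idea of Salepci \cite{Sa1,Sa2}. She restricts a totally real elliptic Lefschetz fibration to its real part, writes the resulting circle-valued Morse function as a \emph{necklace diagram}, and rebuilds the fibration from the diagram by gluing local models along the real circle. We apply this idea to fibers of genus $0$ over a base of positive genus. Here one can go further in two directions. The gluing can be turned into a holomorphic deformation, and the diagram can be recovered from the involution alone, without knowing the fibration.

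The main result is Theorem~\ref{main}. It says that real ruled surfaces are deformation equivalent if and only if they are equivariantly homeomorphic, and that the classes correspond bijectively to necklace diagrams. The only exception to the second statement is the case of $\CP^1$-bundles over a curve without real points, which is covered by \cite{We}. In the last section we treat Kodaira dimension one by a separate argument, a real and quantitative form of Kodaira's deformation of an elliptic surface to an algebraic one \cite{Ko}. This gives Theorem~\ref{finite}: finiteness holds for all compact K\"ahler surfaces. We do not consider non-K\"ahler surfaces, and for elliptic surfaces we consider finiteness only.

Two other sources should be acknowledged. The reduction to conic bundles and the role of the cyclic order of the real components come from the rational case \cite{DK}. Classifying real bundles on a curve topologically, and then joining holomorphic structures inside an affine space, is the approach of \cite{BHH}. Standard facts on complex surfaces are taken from \cite{BHPV,FM}.

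\section{Real loci of real ruled surfaces and necklace diagrams}

By a \emph{ruled surface} we mean a surface $X$ with a holomorphic map $\pi\colon X\to B$ whose general fiber is $\CP^1$, where $B$ is a curve of genus $g\ge1$. Every rational curve of $X$ lies in a fiber. Hence $\pi$ is unique, and a real structure $c$ on $X$ descends to a real structure $c_B$ on $B$. We put $\delta=b_2(X)-2$, so that the signature of $X$ is $-\delta$.

We call $X$ a \emph{conic bundle} if each singular fiber consists of two $(-1)$-curves meeting transversally at one point. There are then exactly $\delta$ singular fibers. The conjugate of a curve $E$ is denoted by $\bar E$.

\begin{l.}\label{centers}
Let $X$ be obtained from a real surface $Z$ by successive blow-ups of real points and of pairs of conjugate points. Then $X$ is deformation equivalent to the blow-up of $Z$ at a finite invariant set of points in general position. The class of the latter surface depends only on the number of conjugate pairs and on the number of points in each component of $Z_{\R}$. Any real deformation of $Z$ can be followed by deformations of this blow-up.
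\end{l.}

\noindent{\it Proof: }
Real points can be moved freely inside their components. Conjugate pairs can be moved freely too, because $Z\smallsetminus Z_{\R}$ is connected. Locally in the parameter, a real point or a conjugate pair also extends to holomorphic sections of any real deformation. Blowing up such moving points gives real deformations. The lemma follows by induction on the number of blow-ups, moving each new center off the previous exceptional curves.
\hfill$\Box$\\

\begin{l.}\label{conic}
Every real ruled surface is deformation equivalent to a real conic bundle.
\end{l.}

\noindent{\it Proof: }
Contract real $(-1)$-curves and disjoint conjugate pairs of $(-1)$-curves as long as possible, and call the result $Z$. A singular fiber of $Z$ contains a $(-1)$-curve $E$. By construction $\bar E$ is different from $E$ and meets it. So $\bar E$ lies in the same fiber and $(E+\bar E)^2\ge0$. By Zariski's lemma, $E\cdot\bar E=1$ and $E+\bar E$ is proportional to the fiber. Both divisors have canonical degree $-2$, so they are equal. Thus $Z$ is a conic bundle. Now use Lemma~\ref{centers} to put the centers into distinct regular fibers.
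\hfill$\Box$\\

\begin{l.}\label{models}
Let $X$ be a real conic bundle. Near a singular fiber, in a local coordinate $t$ on $B$, it is isomorphic to $\{xy=tw^2\}\subset\{|t|<\epsilon\}\times\CP^2$. Near a real singular fiber, it is equivariantly isomorphic to one of
$$(\circ)\quad x^2+y^2=tw^2,\qquad\qquad(\times)\quad xy=tw^2,$$
with the coordinatewise complex conjugation. Any real coordinate $t$ can be used, after a change of sign in case $(\circ)$.
\end{l.}

\noindent{\it Proof: }
The relative anticanonical system embeds $X$ as a family of plane conics, equivariantly near a real fiber. The quadratic form has rank $2$ at $t=0$. It can therefore be diagonalized over the ring of convergent power series, with real coefficients in the real case. Since $X$ is smooth, the third diagonal entry has a simple zero. Units can be absorbed into the coordinates, up to sign in the real case.
\hfill$\Box$\\

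Thus $\pi_{\R}\colon X_{\R}\to B_{\R}$ is a circle-valued Morse function over each component of $B_{\R}$. Its critical points have index $0$ or $2$ in case $(\circ)$ and index $1$ in case $(\times)$. A regular real fiber has either one real circle or no real point, and we call its base point \emph{thick} or \emph{thin} accordingly. The two types alternate at a value $\circ$, while both sides of a value $\times$ are thick. Each circle of $B_{\R}$ is therefore of one of three kinds.

\begin{itemize}
\item It is entirely thin.
\item It is thick and carries $k\ge0$ values $\times$. The real part over it is a torus or a Klein bottle blown up at $k$ points. If $k=0$, we mark the circle by $T$ or $K$ according to this surface.
\item It is divided by values $\circ$ into thick arcs, called \emph{stones}, and thin arcs, called \emph{gaps}. The real part over a stone that carries $k$ values $\times$ is a sphere with $k$ cross-caps. We call this component a stone as well.
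\end{itemize}

\begin{d.}
A \emph{necklace diagram} consists of
\begin{itemize}
\item a closed oriented surface $B$ of genus $g\ge1$ with an orientation reversing involution;
\item a decoration of each fixed circle, of one of the three kinds above;
\item an integer $\delta$ that exceeds the number of points $\circ$ and $\times$ by an even number $\ge0$.
\end{itemize}
Two diagrams are \emph{isomorphic} if they have the same $\delta$ and some equivariant homeomorphism of the surfaces matches the decorations. A diagram is \emph{exceptional} if $\delta=0$ and $B_{\R}=\emptyset$.
\end{d.}

Each real conic bundle defines a necklace diagram. Note that reversing one circle, while keeping the others, may change the isomorphism class of the diagram.

\begin{p.}\label{exist}
Every necklace diagram is the diagram of a real conic bundle.
\end{p.}

\noindent{\it Proof: }
Realize $B$ as a real algebraic curve. Take a smooth function on $B_{\R}$ with simple zeros at the points $\circ$, positive on the thick parts and negative on the thin parts. Approximate it in the $C^1$ topology by a real rational function $\varphi\ne0$ without real poles. Take a smooth real model of $x^2+y^2=\varphi w^2$, and contract curves as in Lemma~\ref{conic}. All singular fibers of the result have type $(\circ)$, and they lie exactly where $\varphi$ changes sign.

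An elementary transformation centered at a real point interchanges $T$ and $K$ on the corresponding circle, so these marks can be prescribed. Blowing up real points creates the values $\times$. Blowing up conjugate pairs adjusts $\delta$.
\hfill$\Box$\\

\section{Gluing along the necklace}

We shall use the following symmetries of the local models.

\begin{l.}\label{autos}
\begin{enumerate}
\item Let $I$ be one side of a real critical value, and suppose that $I$ is thick. The local model has a real automorphism over the identity of the base that reverses the orientation of the real circles over $I$. In case $(\times)$, it can be chosen to preserve their orientation on the other side.
\item The model $xy=tw^2$ has an automorphism over the identity whose restriction to a circle $|t|=\mathrm{const}$ is a non-contractible loop in $PGL(2,\C)$.
\end{enumerate}
\end{l.}

\noindent{\it Proof: }
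In case $(\circ)$, take $y\mapsto-y$. For $xy=tw^2$, use $\xi=x/w$ as a coordinate on the regular fibers. The interchange of $x$ and $y$ acts by $\xi\mapsto t/\xi$, which has determinant $-t$. So it reverses the real circle exactly when $t>0$. Its composition with $w\mapsto-w$ does so exactly when $t<0$. Finally, the determinant $-t$ winds once around $0$, which proves (2).
\hfill$\Box$\\

\begin{p.}\label{glue}
Let $X\to B$ and $X'\to B'$ be real conic bundles with isomorphic diagrams that are not exceptional. Then there is an equivariant diffeomorphism $\Psi\colon X\to X'$ that
\begin{itemize}
\item covers an orientation preserving diffeomorphism $\psi\colon B\to B'$,
\item is holomorphic on each fiber, and
\item is holomorphic in a neighborhood of the singular fibers.
\end{itemize}
\end{p.}

\noindent{\it Proof: }
Let $D\subset B$ and $D'\subset B'$ be the sets of critical values. Start with an isomorphism $\psi$ of the diagrams. Composing it with $c_B$ if necessary, we make it orientation preserving. The two bundles have the same number of non-real critical values, and the interior of $B/c_B$ is connected. So after an equivariant isotopy, $\psi$ is a diffeomorphism that takes $D$ to $D'$ and is holomorphic near $D$. By Lemma~\ref{models}, it lifts to equivariant holomorphic isomorphisms over small discs around $D$.

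For $b\notin D$, let $P_b$ be the set of biholomorphic maps $X_b\to X'_{\psi(b)}$. These sets form a smooth bundle $P$ with fiber $PGL(2,\C)$. The real structures act on $P$ by an involution. We have to extend the local isomorphisms to an invariant section of $P$.

We first extend them along $B_{\R}$, where an invariant section must take values in the fixed part $P_{\R}$. The fiber of $P_{\R}$ is $SO(3)$ over a thin point and $PGL(2,\R)$ over a thick point. Since $SO(3)$ is connected, there is no obstruction over gaps or over thin circles. Over a thick point, the two components of the fiber correspond to the two ways of matching the orientations of the real circles.

Consider a thick interval between consecutive critical values. By Lemma~\ref{autos}(1), we can change the component at one of its ends without affecting any other thick end. So the section extends over all these intervals. Over a thick circle without critical values, a section exists because the two real surfaces are both tori or both Klein bottles.

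Now let $Q$ be the quotient by $c_B$ of the complement of the chosen discs. It is a compact connected surface, and we have a section over $\partial Q$. The group $PGL(2,\C)$ is connected and its fundamental group is $\Z_2$. Hence the only obstruction to extending the section over $Q$ lies in
$$H^2(Q,\partial Q;\Z_2)=\Z_2.$$
This obstruction changes when the boundary section is modified by a non-contractible loop.

If $B_{\R}\ne\emptyset$, we insert such a loop along an interval of $B_{\R}$. This is possible because $SO(3)$ and $PGL(2,\R)$ both contain a circle of rotations, and that circle generates $\pi_1(PGL(2,\C))$. If $B_{\R}=\emptyset$, then $\delta>0$, and we modify the local isomorphism at one conjugate pair of critical values by Lemma~\ref{autos}(2).

In both cases we obtain a continuous invariant section. We smooth it equivariantly, keeping it fixed near $D$. It then defines $\Psi$.
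\hfill$\Box$\\

\begin{r.}\label{two}
For an exceptional diagram, $Q$ is closed and the obstruction in $\Z_2$ cannot be modified in this way. After identifying the bases, it is additive under composition of isomorphisms. So among any three bundles with the same exceptional diagram, two are related by a map $\Psi$ as above.
\end{r.}

\begin{p.}\label{deform}
If a map $\Psi$ as in Proposition~\ref{glue} exists, then $X$ and $X'$ are deformation equivalent.
\end{p.}

\noindent{\it Proof: }
Pull the complex structure of $X'$ back to $X$. Near the singular fibers it agrees with the original structure. Elsewhere, choose holomorphic coordinates $z$ on $B$ and $\xi$ on the fibers of $X$. Locally
$$\Psi(z,\xi)=(\psi(z),g(z)\xi),$$
where $g$ is a smooth map to $PGL(2,\C)$. The $(0,1)$-vectors of the new structure are therefore spanned by
$$\partial_{\bar\xi}\qquad\text{and}\qquad\partial_{\bar z}-\mu(z)\,\partial_z-A(z,\xi)\,\partial_\xi .$$
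Here $\mu=\psi_{\bar z}/\psi_z$ satisfies $\sup|\mu|<1$, and $A$ is holomorphic in $\xi$.

The form $\theta=d\bar z\otimes(\mu\,\partial_z+A\,\partial_\xi)$ expresses the new $(0,1)$-space as a graph over the old one. It is thus globally defined and compatible with $c$, and it vanishes near the singular fibers.

Choose $R>1$ with $R\sup|\mu|<1$. On $X\times\{|s|<R\}$, consider the almost complex structure defined by $s\theta$. Its $(0,1)$-vectors are spanned by
$$\partial_{\bar\xi},\qquad\partial_{\bar s},\qquad\partial_{\bar z}-s\mu\,\partial_z-sA\,\partial_\xi .$$
These vector fields commute, so the structure is integrable by the Newlander--Nirenberg theorem. The projection to the disc is holomorphic, and $(x,s)\mapsto(c(x),\bar s)$ is antiholomorphic. We have obtained a real deformation whose fibers over $0$ and $1$ are $X$ and $X'$.
\hfill$\Box$\\

\section{Stones in the homology of the quotient}

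A homeomorphism need not respect the ruling, so it is not obvious that it preserves the order of the stones. We read this order from the quotient $X/c$, which is a closed oriented $4$-manifold.

Let $q\colon X\to X/c$ be the projection. Let $\tr\colon H_2(X/c;\Z)\to H_2(X;\Z)$ be the map Poincar\'e dual to $q^*$, and let $\mathcal T$ be its image. The group $H_2(X;\Z)$ has no torsion, and
$$\tr(y)\cdot\tr(y')=2\,y\cdot y',\qquad \tr(q_*x)=x+c_*x .$$
In particular, the elements of $\mathcal T$ are $c_*$-invariant, and their intersection numbers are even.

\begin{l.}\label{neighbors}
Let $X$ be a real conic bundle, and let $S$ and $S'$ be distinct components of $X_{\R}$. They are stones joined by a gap if and only if some $v\in\mathcal T$ satisfies
$$v^2=-2,\qquad v\cdot S\equiv v\cdot S'\equiv1\pmod 2 .$$
\end{l.}

\noindent{\it Proof: }
For a curve $E$ we have $c_*[E]=-[\bar E]$. In particular, the fiber class $F$ is anti-invariant, so all invariant classes lie in $F^\perp$. Write the singular fiber over $b$ as $E_b+E_b'$, and put $\alpha_b=E_b-E_b'$. Then $\alpha_b^2=-4$, and $F^\perp\otimes\Q$ has the orthogonal basis formed by $F$ and the classes $\alpha_b$.

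If $b$ is of type $\times$, then $\alpha_b$ is anti-invariant. If $b$ is of type $\circ$, then $\alpha_b=E_b+c_*E_b$ belongs to $\mathcal T$. A conjugate pair of non-real critical values $b,\bar b$ gives the class
$$\beta_b=E_b+c_*E_b=\tfrac12(\alpha_b+c_*\alpha_b)\in\mathcal T .$$
It has square $-2$ and is represented away from $X_{\R}$. Thus the invariant part of $H_2(X;\Q)$ has an orthogonal basis consisting of one $\alpha_b$ for each value $\circ$ and one $\beta_b$ for each conjugate pair.

Let $[a,b]$ be a gap. Each fiber over its interior is a round sphere on which $c$ acts as the antipodal map. Near either end, the model $(\circ)$ contains the disc $\{w=1,\ x,y\in i\R\}$. This disc meets the fibers over $t<0$ in great circles. Join the two discs by a path of great circles. The result is a sphere $V$ on which $c$ acts as a half-turn. Hence $[V]=\tr[V/c]$ belongs to $\mathcal T$.

The sphere $V$ meets the singular fibers and $X_{\R}$ only at the two nodes. There it is transversal to $X_{\R}$ and to each component of the fiber. Since $V\cdot F=0$, we get $V\cdot\alpha_a=\pm2$ and $V\cdot\alpha_b=\pm2$. The class $V$ is orthogonal to all other elements of our basis. After a choice of signs,
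$$V=\tfrac12(\alpha_a+\alpha_b).$$
Then $V'=V-\alpha_b=\frac12(\alpha_a-\alpha_b)$ also belongs to $\mathcal T$. We have $V^2=V'^2=-2$ and $V\cdot V'=0$.

The class $\alpha_b=2E_b-F$ has even intersection with every component of $X_{\R}$. So modulo $2$, both $V$ and $V'$ meet a component of $X_{\R}$ as many times as it contains one of the two nodes.

Every value $\circ$ is an end of exactly one gap. Hence the classes $V$, $V'$ and $\beta_b$ form an orthogonal basis $\{v_i\}$ of $\mathcal T\otimes\Q$, with $v_i\in\mathcal T$ and $v_i^2=-2$. For $v\in\mathcal T$, the coefficients $-\frac12\,v\cdot v_i$ of $v$ in this basis are integers. So $v^2=-2$ implies $v=\pm v_i$ for some $i$, and the lemma follows.
\hfill$\Box$\\

The lemma determines each necklace up to reversal. To compare the directions of different necklaces, we pass to finite coverings. We use the theorem that every isomorphism between two cocompact discrete groups of isometries of the hyperbolic plane, possibly containing reflections, is induced by a homeomorphism of the plane \cite{Ma}. For the Euclidean plane this is Bieberbach's theorem.

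\begin{p.}\label{invariance}
Equivariantly homeomorphic real conic bundles have isomorphic necklace diagrams.
\end{p.}

\noindent{\it Proof: }
Let $h\colon X\to X'$ be an equivariant homeomorphism. The Betti numbers show that $g$ and $\delta$ agree.

Since $\pi_1(X)=\pi_1(B)$, the universal covering $\tilde X$ is the pull-back of $X$ to the universal covering $\tilde B$. Let $\Lambda$ be the group of all lifts of $\mathrm{id}$ and $c$ to $\tilde X$. It acts on $\tilde B$ as a cocompact discrete group of isometries. A lift $\tilde h$ of $h$ induces an isomorphism $h_*\colon\Lambda\to\Lambda'$ that takes $\pi_1(B)$ to $\pi_1(B')$. By the theorem just quoted, $h_*$ is induced by a homeomorphism $\tilde\psi\colon\tilde B\to\tilde B'$. It descends to an equivariant homeomorphism $\psi\colon B\to B'$.

Fix a circle $C\subset B_{\R}$ and a line $L\subset\tilde B$ covering it. Let $\rho\in\Lambda$ be the reflection in $L$, and let $\gamma$ generate the stabilizer of $L$ in $\pi_1(B)$. Then $\gamma$ commutes with $\rho$. The set $\Fix\rho\subset\tilde X$ is the pull-back to $L$ of the real part over $C$. The map $\tilde h$ takes it to $\Fix h_*\rho$, which lies over $\tilde\psi(L)$.

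Consequently, $h$ takes the real part over $C$ to the real part over $\psi(C)$. The circles $C$ and $\psi(C)$ are of the same kind, because the three kinds correspond to $\Fix\rho$ being empty, connected, or a union of infinitely many compact components. The number of values $\times$ on a component, and the marks $T$ and $K$, are determined by the topology of that component.

Suppose that $C$ carries $r\ge1$ stones. Direct $C$ by $\gamma$ and $\psi(C)$ by $h_*\gamma$. Then $\psi$ preserves these directions, and it remains to show that $h$ preserves the resulting cyclic order of the stones.

The group $\Lambda$ is residually finite. So it has a normal subgroup $\Gamma\subset\pi_1(B)$ of finite index modulo which $\gamma$ has order $n\ge3$. The surface $X_1=\tilde X/\Gamma$ is a conic bundle, and $\rho$ induces a real structure on it. The image of $L$ is a real circle that carries $nr$ stones. Number them by $\Z/nr$ in the direction of $\gamma$, so that $\gamma$ acts by $i\mapsto i+r$. Do the same for $X_1'=\tilde X'/h_*\Gamma$.

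The induced equivariant homeomorphism $X_1\to X_1'$ preserves orientation, since both signatures are negative. By Lemma~\ref{neighbors}, it takes neighboring stones to neighboring stones. It therefore acts on their numbers by $i\mapsto i_0+i$ or by $i\mapsto i_0-i$. It also commutes with the shift by $r$. The second formula would give $2r\equiv0\pmod{nr}$, which is impossible for $n\ge3$. Hence $h$ preserves the cyclic order.

An equivariant isotopy of $\psi$, supported near $B_{\R}$, now makes it match the decorations.
\hfill$\Box$\\

\section{The correspondence theorem and its consequences}

Define the diagram of an arbitrary real ruled surface as the diagram of any conic bundle deformation equivalent to it. This is well defined by Lemma~\ref{conic} and Proposition~\ref{invariance}.

\begin{t.}\label{main}
Two real ruled surfaces over curves of positive genus are deformation equivalent if and only if they are equivariantly homeomorphic. Every necklace diagram that is not exceptional is the diagram of exactly one deformation class. An exceptional diagram is the diagram of at least one and at most two classes.
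\end{t.}

\noindent{\it Proof: }
By Lemma~\ref{conic}, we may assume that the surfaces are conic bundles. Every diagram is realized, by Proposition~\ref{exist}. The bounds on the number of classes with a given diagram follow from Propositions~\ref{glue} and~\ref{deform} and Remark~\ref{two}.

Deformation equivalent surfaces are equivariantly homeomorphic. Conversely, equivariantly homeomorphic surfaces have the same diagram by Proposition~\ref{invariance}. If the diagram is not exceptional, they are deformation equivalent by the previous paragraph. If it is exceptional, they are $\CP^1$-bundles over curves of the same genus without real points, and their quotients are homeomorphic. Two such surfaces are deformation equivalent by \cite[Theorem~0.1]{We}.
\hfill$\Box$\\

\begin{c.}\label{qs}
Irrational ruled surfaces are quasi-simple. $\Box$
\end{c.}

\begin{r.}
Let $B$ have genus $1$ and two real circles, so that $B/c_B$ is an annulus. Put on each circle three stones with $0$, $1$ and $2$ cross-caps, and take $\delta=18$. The two cyclic orders may be equal or opposite with respect to the boundary orientation of the annulus. The two resulting surfaces have the same base and the same real part over each circle. Yet their involutions are not conjugate by any homeomorphism.
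\end{r.}

\begin{c.}\label{count}
The number $N(g,\delta)$ of deformation classes of real ruled surfaces with given $g\ge1$ and $\delta$ is finite. For fixed $g$,
$$\lim_{\delta\to\infty}N(g,\delta)^{1/\delta}=\frac{1+\sqrt5}{2}.$$
\end{c.}

\noindent{\it Proof: }
A stone with $k$ cross-caps uses $k+2$ critical values. The sequences of stones that use $m$ critical values are thus the compositions of $m$ into parts $\ge2$. Their number is the Fibonacci number $F_{m-1}$.

A diagram is determined by at most $g+1$ such sequences, using at most $\delta$ critical values altogether, and by further data with polynomially many values. This gives the upper bound. For the lower bound, take a base with one real circle and let all critical values be real. Each diagram then comes from at most $2\delta$ sequences.
\hfill$\Box$\\

\section{Elliptic surfaces and deformation finiteness}

In this section $X$ is a minimal real K\"ahler surface of Kodaira dimension $1$, taken in a fixed complex deformation class. Its elliptic fibration $\pi\colon X\to B$ is unique, hence equivariant. The genus $g$ of $B$, the number $\chi=\chi(\mathcal O_X)\ge0$ and the multiplicities $m_i$ of the multiple fibers are deformation invariants \cite[Chapter~I]{FM}. If $F$ is the fiber class, then in rational cohomology
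$$K=\kappa F,\qquad \kappa=2g-2+\chi+\sum\Bigl(1-\frac1{m_i}\Bigr)>0 .$$
So the positive generator $\nu$ of the group $F\cdot H^2(X;\Z)$ is a deformation invariant too. A quantity is called \emph{bounded} if it is bounded in terms of the complex deformation class alone.

\begin{l.}\label{alg}
The surface $X$ is deformation equivalent to a projective real surface that has a line bundle $L$ with $c^*c_1(L)=-c_1(L)$ and $L\cdot F=2\nu$.
\end{l.}

\noindent{\it Proof: }
Choose $x\in H^2(X;\Z)$ with $x\cdot F=\nu$, and put $h=x-c^*x$. Then $c^*h=-h$, and $h\cdot F=2\nu$ because $c^*F=-F$. We deform $X$ so that $h$ becomes of type $(1,1)$.

Choose non-real regular values $b_1,\dots,b_N$ such that no nonzero holomorphic $2$-form vanishes on all the fibers over them. Choose coordinate discs $\Delta_k=\{|z|<2\}$ around these points, free of critical values and disjoint from each other and from all conjugate discs. Over $\Delta_k$, the surface is a quotient of $\Delta_k\times\C$ by a family of lattices. If $w$ is the coordinate on $\C$, a holomorphic $2$-form $\omega$ reads $\varphi_k(z)\,dz\wedge dw$ there.

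For $s\in\C^N$, reglue $\pi^{-1}(\Delta_k)$ to its complement by the translation
$$w\mapsto w+s_k/z$$
over the annulus $1<|z|<2$. Perform the conjugate regluing over the conjugate discs. We obtain a real surface $X_s$. Using the parameters $\tau s_k$ on the discs $\Delta_k$ and $\tau\bar s_k$ on the conjugate discs, with $\tau\in\C$, gives a real deformation from $X$ to $X_s$.

The translations preserve $dz\wedge dw$. So each $\omega$ defines a holomorphic $2$-form $\omega_s$ on $X_s$. All holomorphic $2$-forms on $X_s$ arise in this way, since $p_g$ is a deformation invariant.

Let $\lambda(|z|)$ be a smooth function that vanishes near $z=0$ and equals $1$ for $|z|\ge1$. Identify $X$ with $X_s$ equivariantly, by the identity outside the discs and by $w\mapsto w-\lambda s_k/z$ over $\Delta_k$. Then over $\Delta_k$,
$$\omega_s-\omega=-s_k\,\varphi_k(z)\,z^{-1}\,dz\wedge d\lambda .$$
This form is pulled back from a compactly supported form on $\Delta_k$. Its integral is $s_k\ell_k(\omega)$, where $\ell_k(\omega)=\pm2\pi i\,\varphi_k(0)$.

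Suppose that $\omega$ is real, that is, $c^*\omega=\bar\omega$. Then $h\cdot[\omega]$ is purely imaginary. Since $c_B$ reverses orientation, the conjugate disc contributes $-\overline{s_k\ell_k(\omega)}$. Hence
$$h\cdot[\omega_s]=h\cdot[\omega]+4\nu i\,\operatorname{Im}\sum_k s_k\,\ell_k(\omega).$$
By the choice of the points $b_k$, the functionals $\operatorname{Im}\sum s_k\ell_k$ have no common nonzero zero on the space of real forms. They therefore fill the dual of that space. So we can choose $s$ with $h\cdot[\omega_s]=0$ for all real $\omega$, and hence for all $\omega$.

The surface $X_s$ has even first Betti number, so it is K\"ahler. The class $h$ is of type $(1,1)$ on it, so $h=c_1(L)$ for a line bundle $L$. Finally, $(h+kF)^2>0$ for large $k$, which shows that $X_s$ is projective.
\hfill$\Box$\\

\begin{l.}\label{bounded}
A surface as in Lemma~\ref{alg} has a real ample line bundle $H$ for which $H^2$ and $K\cdot H$ are bounded.
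\end{l.}

\noindent{\it Proof: }
We work with numerical classes, and call a class real if conjugation of divisors preserves it. The classes $L$ and $F$ are real.

By Zariski's lemma, there is a vertical $\Q$-divisor $V$ such that $L+V$ has the same degree on all irreducible components of any given fiber. These degrees are positive, because $L\cdot F>0$. The class $L+V$ is unique up to $\Q F$. Hence its conjugate is $L+V+aF$ for some $a\in\Q$, and comparing squares gives $a=0$. So $L+V$ is real.

The Euler numbers of the singular fibers add up to $12\chi$, and the multiplicities are fixed. So only finitely many types of fibers can occur. We can thus choose $V$ so that $M=e(L+V)$ is integral for a bounded integer $e>0$. Put $d=M\cdot F=2e\nu$. Then $K\cdot M=\kappa d$. Adding an integer multiple of $F$ to $M$, we arrange that
$$\kappa d<M^2\le\kappa d+2d .$$

By the Riemann--Roch theorem, $\chi(M)>0$. Moreover $h^2(M)=h^0(K-M)=0$, since $(K-M)\cdot F<0$. So $M$ is represented by an effective divisor $D$.

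Let $C$ be an irreducible curve that is not vertical. If $C$ is not a component of $D$, then $M\cdot C\ge0$. If $C$ occurs in $D$ with multiplicity $n$, then $n\le n\,C\cdot F\le d$, and adjunction gives
$$M\cdot C\ge nC^2\ge-n\,(2+\kappa\,C\cdot F)\ge-(2+\kappa)d .$$
Let $k$ be the least integer greater than $(2+\kappa)d$. Then $A=M+kF$ has positive square and positive degree on every curve. It is ample by the Nakai criterion, and $A^2$ and $K\cdot A$ are bounded.

Let $H$ be the tensor product of a line bundle in the class $A$ with its conjugate. It carries a canonical real structure, and its numerical class is $2A$.
\hfill$\Box$\\

\begin{p.}\label{elliptic}
A deformation class of minimal K\"ahler surfaces of Kodaira dimension $1$ contains only finitely many real deformation classes.
\end{p.}

\noindent{\it Proof: }
By the two lemmas, it suffices to consider real surfaces with a real ample bundle $H$ such that $H^2$ and $K\cdot H$ are bounded. By Reider's theorem \cite{Re}, $K+4H$ is very ample. By Kodaira vanishing, its space of sections has bounded dimension. So the surfaces embed over $\R$ into finitely many projective spaces, with finitely many Hilbert polynomials.

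In each of the corresponding Hilbert schemes, the real points that represent smooth surfaces form a semialgebraic set. This set has finitely many connected components, and two points of one component are joined by a chain of real analytic arcs \cite{BCR}. Pulling the universal family back to the complexifications of these arcs gives real deformations.
\hfill$\Box$\\

\begin{t.}\label{finite}
Every deformation class of compact K\"ahler surfaces contains only finitely many deformation classes of real surfaces.
\end{t.}

\noindent{\it Proof: }
A K\"ahler surface of negative Kodaira dimension is rational or ruled over a curve of positive genus. The first case is proved in \cite{DK}, and the second is Corollary~\ref{count}.

In all other cases the minimal model is unique. It is therefore real, and the surface is obtained from it by blowing up real points and conjugate pairs. The number of blow-ups and the complex deformation class of the minimal model are deformation invariants \cite[Chapter~I]{FM}. By Lemma~\ref{centers}, each real deformation class of minimal models gives finitely many classes of such blow-ups.

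It remains to consider minimal surfaces. For Kodaira dimensions $0$ and $2$, finiteness is known; see \cite[Section~1.1]{DIK2} and the references there. For Kodaira dimension $1$, it is Proposition~\ref{elliptic}.
\hfill$\Box$\\

\end{document}
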